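\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\key}{\mathrm{key}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\stamp}{\mathsf{stamp}}
\newcommand{\rel}{\mathsf{release}}
\newcommand{\inj}{\mathsf{inject}}
\newcommand{\Tab}{\mathsf{Table}}
\newcommand{\rep}{\operatorname{rep}}

\title{Subtrajectory clustering under the continuous Fr\'echet distance:\\
near-tight bounds for every cluster size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a trajectory with $n$ edges, the subtrajectory clustering problem asks for $m$ non-overlapping subtrajectories, one of which has length at least $\ell$ and is within Fr\'echet distance $d$ of the others. For the continuous Fr\'echet distance, Gudmundsson and Wong (2022) gave an $O(n^3\log^2 n)$ time algorithm, and a cubic lower bound from 3OV for planar instances with $m=\Theta(n)$.

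We solve the problem in $O(\min\{m,n\}\,n^2\log n)$ time in any fixed dimension, and in $O(n^2\log n)$ time in one dimension. Thus cubic time is needed only if the cluster is large and the dimension is at least two. In the plane, we show that our exponent is optimal for every $m=n^\gamma$ with $0<\gamma\le1$, unless satisfiability of arbitrary Boolean formulas can be decided exponentially faster than by exhaustive search. This assumption does not rest on SETH, whose refutation was recently announced.
\end{abstract}

\section{Introduction}

A route that is travelled many times appears in movement data as a group of similar subtrajectories. Buchin, Buchin, Gudmundsson, L\"offler and Luo~\cite{BBGLL} formalised the search for such a group as the subtrajectory clustering (SC) problem. The input is a trajectory of complexity $n$, and the goal is to find a reference subtrajectory of length at least $\ell$ and $m-1$ further subtrajectories within Fr\'echet distance $d$ of it, no two of which overlap. Their algorithm has been applied to sports analysis~\cite{GWo} and to map construction~\cite{maps}.

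Under the continuous Fr\'echet distance, the reference may start in the middle of an edge, and there can be $\Theta(n^3)$ critical starting positions. Gudmundsson and Wong~\cite{GW} showed that the algorithm of~\cite{BBGLL} therefore takes $O(mn^4)$ time, and they improved this to $O(n^3\log^2n)$. They also gave a cubic lower bound by a reduction from the three orthogonal vectors problem (3OV). Their hard instances are planar and have $m=\Theta(n)$. To our knowledge, no faster exact algorithm has been found since, even for small clusters or for one-dimensional trajectories.

In this paper, we give an algorithm that runs in $O(\min\{m,n\}\,n^2\log n)$ time. This improves on~\cite{GW} by a logarithmic factor for the largest clusters, and by a polynomial factor whenever $m\le n^{1-\Omega(1)}$. For constant $m$ the time is $O(n^2\log n)$. In one dimension, the same algorithm takes $O(n^2\log n)$ time for every $m$.

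We then show that the term $mn^2$ cannot be improved polynomially in the plane, for any $m=n^\gamma$. The lower bound of~\cite{GW} was stated under the Strong Exponential Time Hypothesis (SETH). Refutations of SETH were announced by OpenAI and by Anthropic in October 2026 (see~\cite{Chukhin,Fischer}), although 3OV itself remains open~\cite{Chukhin}. Our reduction starts from a problem that contains both 3OV and the satisfiability of arbitrary formulas. The bound holds as long as either of them is hard.

We leave open whether the remaining logarithmic factor can be removed. We prove no lower bound in one dimension, and we do not consider the discrete Fr\'echet distance.

Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:overview} states the theorems and the ideas behind them. Section~\ref{sec:alg} presents the algorithm, Section~\ref{sec:1d} analyses it in one dimension, and Section~\ref{sec:lb} proves the lower bound.

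\subsection{Related work}

The sweep over references and the greedy choice of subtrajectories are due to Buchin et al.~\cite{BBGLL}. From~\cite{GW} we take the notion of a minimal path, the use of link-cut trees~\cite{ST}, and the view of SC as dynamic scheduling of intervals that do not contain one another, a problem studied in~\cite{GKKL}. Arguments with crossing paths go back to Alt and Godau~\cite{AG}. Van der Hoog, Ost, Rotenberg and Rutschmann~\cite{HORR} propagate labels from a fixed line of the discrete free space diagram, and Section~\ref{sec:pivot} uses a continuous form of this idea. For $c$-packed trajectories, SC has a near-linear time approximation algorithm~\cite{GHRW}. Covering a trajectory by several clusters is a different problem, studied in~\cite{AFMNPT,ABCD,HHO}.

Computing a single Fr\'echet distance is OV-hard~\cite{Bri}, even in one dimension~\cite{BOS}, and the fastest algorithms save about two logarithmic factors~\cite{CH}. Lower bounds from formula satisfiability were introduced in~\cite{AHVW} and applied to the Fr\'echet distance in~\cite{AB}. Our reduction borrows from~\cite{GW} the use of spikes that are far from selected points only, and the way in which the two ends of the reference select two of the three indices. Our evaluation of formulas by monotone maps is in the spirit of the planar mazes of Barrington, Lu, Miltersen and Skyum~\cite{BLMS}.

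\section{Preliminaries}\label{sec:prelim}

A trajectory $T$ of complexity $n$ is a polygonal curve with $n$ edges in a Euclidean space of fixed dimension. We parametrise it by arc length over $[0,L]$, and we call the parameters $0=v_0<v_1<\dots<v_n=L$ its vertices. Subtrajectories are identified with their parameter intervals. Two intervals \emph{overlap} if they share more than one point. We use a real RAM that finds roots of polynomials of constant degree in constant time.

\begin{problem}[SC~\cite{BBGLL,GW}]
Given $T$, an integer $m\ge2$ and reals $\ell,d>0$, decide whether there are $m$ pairwise non-overlapping subtrajectories such that the first, the \emph{reference}, has length at least $\ell$ and continuous Fr\'echet distance at most $d$ from each of the others.
\end{problem}

A single point overlaps nothing, and we allow it to be listed repeatedly. Hence the answer is YES if some point of $T$ is within distance $d$ of an entire reference. Requiring distinct subtrajectories could change the answer only for the smallest $d$ at which such a point exists, since for larger $d$ there are infinitely many. Our hard instances have no such point.

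The \emph{free space} is the set of $(x,y)\in[0,L]^2$ with $\|T(x)-T(y)\|\le d$. We call $x$ the abscissa and $y$ the height. The lines $x=v_i$ and $y=v_i$ divide the square into closed columns, rows and cells. The free space in a cell is convex and is given by a quadratic inequality. A \emph{path} is a curve in the free space that is non-decreasing in both coordinates, and its first point \emph{reaches} its last point. The subtrajectories $[s,t]$ and $[g,e]$ have Fr\'echet distance at most $d$ exactly when $(s,g)$ reaches $(t,e)$~\cite{AG}. We often apply the following fact to subpaths.

\begin{fact}[Crossing]\label{fact:cross}
Suppose that two paths start at a common abscissa and end at a common abscissa, and that the first starts at most as high and ends at least as high as the second. Then they share a point, so each starting point reaches both endpoints.
\end{fact}

Row $r$ is given by $v_{r-1}\le y\le v_r$. It is \emph{present} at $x$ if it has a free point with abscissa $x$. These free points then have heights in an interval $[a_r(x),b_r(x)]$. On each column, $a_r$ is convex, $b_r$ is concave, and both consist of $O(1)$ algebraic arcs. A \emph{gate} is the free part of a horizontal side of a cell.

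A sequence of intervals is \emph{passable} if a non-decreasing sequence of points can be chosen from them. Equivalently, all are non-empty and no left endpoint exceeds a later right endpoint. For each row we store the intervals $[a_r(v_i),b_r(v_i)]$ in a balanced tree, and for each column we store its gates. A node records whether its range is passable, its largest left endpoint and its smallest right endpoint. The trees take $O(n^2)$ time to build. In $O(\log n)$ time they give these data for any range, or the largest abscissa that a given point reaches inside its row.

Shortening the reference only shortens the other subtrajectories. So we always take the reference to be $[s,t]$ with $t=s+\ell$, and we regard $s\in[0,L-\ell]$ as time. The values $v_i$ and $v_i-\ell$ divide the time axis into $O(n)$ closed \emph{strips}, in each of which $s$ and $t$ stay in fixed columns. A \emph{match} at time $s$ is an interval $[g,e]$ such that $(s,g)$ reaches $(t,e)$. Its \emph{start} is $g$ and its \emph{end} is $e$. A match is \emph{minimal} if it contains no other match, and it is a \emph{point match} if $g=e$. By compactness, every match contains a minimal one.

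\section{Technical Overview}\label{sec:overview}

\subsection{Algorithm Overview}

\subsubsection*{Key Insight 1: The minimal matches change only $O(n^2)$ times}

As the reference slides, each endpoint of a minimal match either stays at a constant height or follows the boundary of the free space. We show that the whole evolution is described by $O(n^2)$ records. To compute them, we cut every path at a vertical line that is shared by many references, and treat the two sides independently. What remains is to track the times at which the end of one match passes the start of another.

\subsubsection*{Key Insight 2: Many minimal matches force a large cluster}

Two minimal matches cannot use the same horizontal free segment, so each height lies in at most $n$ of them. Until a cluster of size $m$ is found, there are therefore only $O(mn)$ relevant minimal matches at any time. Each causes $O(1)$ events per strip.

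\begin{theorem}\label{thm:main}
SC can be solved in $O(\min\{m,n\}\,n^2\log n)$ time and $O(n^2)$ space.
\end{theorem}

\subsubsection*{Key Insight 3: In one dimension, two abscissae control every row}

On the line, the strongest constraints in every row come from the maximum and the minimum of the reference. This leaves only $O(n)$ minimal matches whose constant endpoints can be passed.

\begin{theorem}\label{thm:1d}
For one-dimensional trajectories, SC can be solved in $O(n^2\log n)$ time.
\end{theorem}

\subsection{Lower Bound Overview}

\subsubsection*{Key Component 1: The greedy cluster runs a program}

We make the reference behave like a word whose letters are half-planes. Each match embeds this word in another part of the trajectory, and it starts where the previous match ended. This position carries the state of a program. The position can only be transformed monotonically, but monotone maps suffice to evaluate a formula.

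\subsubsection*{Key Component 2: The ends of the reference supply two indices}

The edge containing $s$ determines an index $i$, and the position of $s$ on that edge determines an index $j$. The program reads $i$ and $j$ from the two ends of the reference, and it looks up the corresponding inputs in tables stored in the middle. It runs once for each value of a third index $k$, and it gains one match when it accepts.

\begin{theorem}\label{thm:lb}
Let $0<\gamma\le1$ and $0<\varepsilon\le1$. Suppose that SC can be solved in $O(n^{2+\gamma-\varepsilon})$ time on planar instances with $m\le n^\gamma$ and polynomially bounded integer input. Then satisfiability of De Morgan formulas with $\nu$ variables and $S$ leaves can be decided in $2^{(1-\varepsilon/3)\nu}S^{O(1)}$ time. Moreover, 3OV on $N$ vectors of dimension $W$ can be solved in $N^{3-\varepsilon}W^{O(1)}$ time.
\end{theorem}

\section{Algorithm}\label{sec:alg}

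A \emph{record} consists of an interval of time, its \emph{lifetime}, and two functions $g(s)$ and $e(s)$. It describes the match $[g(s),e(s)]$ during its lifetime. The start $g$ is a constant or the function $b_r(s)$ on one column. The end $e$ is a constant or the function $a_r(s+\ell)$ on one column. An endpoint given by $b_r$ or $a_r$ is called \emph{moving}. Lifetimes may be open or closed at either end. To handle ties, our sweeps treat a time $s$ and the instant just after it as two consecutive moments.

\subsection{Minimal matches}

\begin{lemma}\label{lem:row}
In $O(n^2\log n)$ time we can decide whether there is a point match at some time. Suppose that there is none. If row $r$ contains a match at time $s$, then it contains exactly one minimal match, $J_r(s)$. These matches are described by $O(1)$ records per row and strip, which can be computed within the same time.
\end{lemma}

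\begin{proof}
Let $\beta=\min b_r$ and $\alpha=\max a_r$, both taken over $[s,t]$. Row $r$ contains a point match exactly when it is present throughout $[s,t]$ and $\alpha\le\beta$. Suppose that there is no point match. If the row contains a match, then $a_r(x)\le b_r(x')$ for all $s\le x\le x'\le t$, and the match contains $[\beta,\alpha]$. Conversely, under these inequalities the curve $x\mapsto\max(\beta,\max_{[s,x]}a_r)$ is a path from height $\beta$ to height $\alpha$. So $J_r(s)=[\beta,\alpha]$.

By convexity, it suffices to test all these conditions at $s$, at $t$, and at the vertices between them. For a fixed row and strip, one tree query summarises the vertices, and $O(1)$ algebraic conditions on $s$ remain. Finally, $b_r(t)\ge\alpha>\beta\ge a_r(s)$. So $\beta$ is a constant or $b_r(s)$, and $\alpha$ is a constant or $a_r(t)$.
\end{proof}

If there is a point match, we answer YES. For the rest of Sections~\ref{sec:alg} and~\ref{sec:1d} we assume that there is none.

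\begin{lemma}\label{lem:disjoint}
Two distinct minimal matches at time $s$ have distinct starts and distinct ends, in the same order. Any paths realising them are disjoint. Every height lies in at most $n$ minimal matches.
\end{lemma}

\begin{proof}
Neither match contains the other, so we may write them as $[g,e]$ and $[g',e']$ with $g<g'$ and $e<e'$. Let $\pi$ and $\pi'$ be their paths. No point of $\pi'$ reaches a point of $\pi$, since otherwise $[g',e]$ would be a match strictly inside $[g,e]$. In particular, the paths are disjoint.

Suppose that $z\in\pi$ and $z'\in\pi'$ lie on a common horizontal free segment. If $z'$ is to the left of $z$, then $z'$ reaches $z$. Otherwise $\pi'$, which starts above $\pi$, is at most as high as $z$ at the abscissa of $z$, and the paths meet by Fact~\ref{fact:cross}. Both cases are impossible. The free part of a horizontal line is covered by $n$ free segments, one per column, and the last claim follows.
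\end{proof}

Let $\mathcal F(s)$ be the set of minimal matches that do not overlap $[s,t]$. Let $f(s)$ be the largest number of pairwise non-overlapping members of $\mathcal F(s)$. The answer to SC is YES exactly when $f(s)\ge m-1$ for some $s$. The \emph{greedy sequence} repeatedly takes the first member that starts at or above the end of the previous one. Since starts and ends have the same order, this is the usual earliest-end rule, and it selects $f(s)$ members.

\begin{corollary}\label{cor:size}
We have $|\mathcal F(s)|\le n f(s)$ and $f(s)\le 2n$.
\end{corollary}

\begin{proof}
Every member of $\mathcal F(s)$ contains the end of a member of the greedy sequence, so Lemma~\ref{lem:disjoint} gives the first bound. A minimal match is either some $J_r(s)$ or has a vertex in its interior, which gives the second.
\end{proof}

The next three subsections compute records for $\mathcal F$.

\subsection{References that contain a vertex}\label{sec:pivot}

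We choose some vertices as \emph{pivots}, beginning with $v_0$. The pivot after $x$ is the last vertex in $(x,x+\ell]$, or the vertex after $x$ if there is no such vertex. If a vertex lies strictly between consecutive pivots, then these pivots are at most $\ell$ apart. Hence every reference that contains a vertex contains a pivot, and we assign it to the first such pivot. The pivot two steps after $x$ exceeds $x+\ell$, so each vertex is within $\ell$ of $O(1)$ pivots.

Fix a pivot $x_0$. We work only in the $k$ columns that meet $[x_0-\ell,x_0+\ell]$. The sum of $k$ over all pivots is $O(n)$. Let $H$ be the set of heights consisting of all vertices of $T$ and all values $a_r(v)$ and $b_r(v)$, where $v$ is a vertex of one of these columns. Then $|H|=O(nk)$. An \emph{anchor} is a free point $(x_0,p)$ with $p\in H$, which we identify with $p$. A match is \emph{anchored} if it has a path through an anchor.

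\begin{lemma}\label{lem:anchor}
Every match that contains a height of $H$ is anchored.
\end{lemma}

\begin{proof}
Take a path of the match, and a point $z$ on it with abscissa $x_0$, say in row $r$. The path has a point $(x_1,y_1)$ in row $r$ with $y_1\in H$, because it either stays in the row or touches its boundary. Suppose that this point precedes $z$. Replace the part between them by the curve $x\mapsto\max(y_1,\max_{[x_1,x]}a_r)$, followed by a vertical segment up to $z$. The new curve lies between $a_r$ and the old path, so it is free. By convexity, its height at $x_0$ is $y_1$ or the value of $a_r$ at a vertex. The other case is symmetric.
\end{proof}

The \emph{label} of a point is the highest anchor that reaches it, if there is one. Labels have the following property.
\begin{equation}\label{eq:label}
\text{If $z'$ is weakly right of and weakly below $z$, then its label is at most that of $z$.}
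\end{equation}
Indeed, a path to $z'$ from a higher anchor would cross the path to $z$. In particular, all labelled points of a gate have the same label.

Let $\mathcal B(t)$ be the set of labels on the line $x=t$. Let $e_\beta(t)$ be the lowest height on this line with label $\beta$. By~\eqref{eq:label}, it is strictly increasing in $\beta$. Below, predecessors and successors include equality. If an anchor $p$ reaches the line $x=t$, then the lowest height that it reaches is $e_\beta(t)$, where $\beta$ is the successor of $p$ in $\mathcal B(t)$. To see this, note that every point reached by $p$ has label at least $p$, and that a path from $p$ to the line crosses the path from $\beta$ to $(t,e_\beta(t))$.

\begin{lemma}\label{lem:right}
In $O(nk\log n)$ time we can compute the following.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The sets $\mathcal B(t)$ and the functions $e_\beta$ for $t\ge x_0$, as $O(nk)$ triples. A triple consists of a label, an interval of $t$, and a function that is a constant in $H$ or some $a_r$ on one column.
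\item For each anchor $p$, the largest abscissa $\rho(p)$ that it reaches.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The \emph{sources} of row $r$ are its anchors, and the leftmost labelled point of each gate on its bottom boundary. Every labelled point of the row is reached inside the row from a source with the same label. The \emph{track} of a source $(x_1,y_1)$ is the curve $x\mapsto\max(y_1,\max_{[x_1,x]}a_r)$. It lives until it first leaves the free space of the row. While it lives, the source reaches exactly the heights between the track and $b_r(x)$ inside the row.

We process the rows from bottom to top, and sweep each from left to right. We discard a track when another track is at most as high and has at least as large a label. This relation persists for as long as the discarded track lives. The remaining tracks are kept in a list, in increasing order of both height and label. The list thus gives the lowest point of each label in the row.

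A new gate source enters at the bottom of the list. By~\eqref{eq:label}, it can displace only a track at that end. Tracks die at the top of the list. By convexity, a track is the maximum of a constant in $H$ and $a_r$ on each column. So only the lowest track can be rising, and it is discarded if it meets the next one. The source of a gate on top of the row is the first point of that gate at whose abscissa the list is non-empty. Its label is the largest label in the list at that time. There are $O(1)$ events per cell and per source, and each takes constant time. Finally, $e_\beta(t)$ is the track with label $\beta$ in the lowest row that has one. We extract it by a sweep over all events, with a search tree ordered by label and row.

(b) For a point $z$ in a given row, let $\delta(z)$ be the largest abscissa that $z$ reaches inside the row. It is constant on each bottom gate. Let $\rho(z)$ be the largest abscissa that $z$ reaches by any path. Let $\rho^+(z)$ be the largest that it reaches by a path touching the top of the row. Then $\rho=\max(\delta,\rho^+)$. Consider a cell, a free point $z$ on its left side, and a free point $z'$ on its bottom side. By convexity,
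\begin{align*}
\rho^+(z)&=\max\{\rho(\text{first point of the top}),\ \rho^+(\text{first point of the right side not below }z)\},\\
\rho(z')&=\max\{\delta(z'),\ \rho^+(\text{first point of the right side}),\\
&\hspace{3.4em}\rho(\text{first point of the top not left of }z')\}.
\end{align*}
Here ``first'' means the leftmost or lowest free point, and a missing term is $-\infty$. On the top and right boundary of our region, the values are constant on each side and are immediate.

We process the cells from the top right. Each function is a non-increasing step function on its side. It arises from the function on the opposite side by changing the domain at its two ends and taking the maximum with a constant. These operations affect only the ends of the list of steps, and they create $O(1)$ steps. So each cell costs constant amortised time, plus one tree query for $\delta$. At the end we evaluate $\max(\delta,\rho^+)$ at every anchor.
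\end{proof}

Reversing $T$ gives the same data to the left of the pivot. We obtain sets $\mathcal A(s)$ of anchors, and heights $g_\alpha(s)$ that are strictly increasing in $\alpha\in\mathcal A(s)$. If the line $x=s$ reaches an anchor $p$, then the highest start that does so is $g_\alpha(s)$, where $\alpha$ is the predecessor of $p$ in $\mathcal A(s)$. We also obtain the smallest abscissa $\lambda(p)$ that reaches $p$. Let $\mathcal C(s)$ be the set of anchors with $\lambda(p)\le s$ and $\rho(p)\ge s+\ell$.

\begin{lemma}\label{lem:combine}
For the times assigned to $x_0$, the inclusion-minimal members of the family of anchored matches are described by $O(nk)$ records. These can be computed in $O(nk\log n)$ time. A constant endpoint of such a record lies in $H$.
\end{lemma}

\begin{proof}
A \emph{bracket} is an interval $[\alpha,\beta]$ with $\alpha\in\mathcal A(s)$ and $\beta\in\mathcal B(t)$ that contains an element of $\mathcal C(s)$. The smallest match through $p\in\mathcal C(s)$ is $[g_\alpha(s),e_\beta(t)]$, where $[\alpha,\beta]$ is the smallest bracket containing $p$. As $g$ and $e$ are strictly increasing in their subscripts, the desired matches correspond to the minimal brackets.

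We sweep $s$ and keep the three sets in search trees. They undergo $O(nk)$ updates, where a change of the function $g_\alpha$ or $e_\beta$ counts as a deletion and an insertion. An update at an anchor $q$ affects only minimal brackets that contain $q$. Such a bracket contains the predecessor or the successor of $q$ in $\mathcal C(s)$, and it is the smallest bracket around that element. So there are at most two of them before the update, and at most two after it. A bracket is minimal exactly when it is the smallest bracket around both its first and its last element of $\mathcal C(s)$. Hence each update takes $O(1)$ searches, and it opens or closes $O(1)$ records.
\end{proof}

\subsection{References inside an edge}\label{sec:edge}

Now suppose that $[s,t]$ lies in the interior of one column. A row is \emph{marked} if it is present at $s$ or at $t$. A \emph{candidate} is a match $[b_r(s),a_{r'}(t)]$, where $r<r'$ are consecutive marked rows, $b_r(s)<v_r$ and $a_{r'}(t)>v_{r'-1}$.

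\begin{lemma}\label{lem:edge}
Every minimal match that is not inside a row is a candidate. A candidate that is not minimal contains $J_r(s)$ or $J_{r'}(s)$. For each column, the candidates are described by $O(n)$ records, which can be computed in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Let $[g,e]$ be minimal and not inside a row. Choose $r<r'$ with $g\in[v_{r-1},v_r)$ and $e\in(v_{r'-1},v_{r'}]$. Suppose that row $q$ is present at $s$, where $r\le q<r'$. By convexity, $(s,b_q(s))$ reaches the point where the path of the match meets the top of row $q$. Minimality gives $q=r$ and $g=b_r(s)$. Symmetrically, $e=a_{r'}(t)$, and no row strictly between $r$ and $r'$ is present at $t$. So $[g,e]$ is a candidate. Distinct candidates do not contain one another. Hence a candidate that is not minimal contains some $J_q(s)$. Row $q$ is then marked, so $q\in\{r,r'\}$.

As $s$ moves through the column, each row is marked and unmarked $O(1)$ times. So $O(n)$ consecutive pairs occur. By convexity, a pair gives a match exactly when row $r$ is present at $s$, row $r'$ is present at $t$, and the gates between them, intersected with $[s,t]$, are passable. After one tree query, these are $O(1)$ algebraic conditions on $s$.
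\end{proof}

\subsection{Computing all records}

\begin{lemma}\label{lem:records}
In $O(n^2\log n)$ time and $O(n^2)$ space we can compute $O(n^2)$ records such that, at every time $s$, the living records describe each member of $\mathcal F(s)$ once and nothing else. The lifetime of a record with a moving endpoint lies in one strip.
\end{lemma}

\begin{proof}
Take the $O(n^2)$ records of Lemmas~\ref{lem:combine} and~\ref{lem:edge}. At any time, they describe matches with distinct starts and distinct ends. These include every minimal match that is not inside a row, because such a match contains a vertex and Lemma~\ref{lem:anchor} applies.

We claim that if a described match $I$ is not minimal, then $I$ contains some $J_r(s)$ and its record has a moving endpoint $a_r$ or $b_r$. For candidates this is Lemma~\ref{lem:edge}. Otherwise, $I$ is minimal among anchored matches, and it strictly contains a minimal match $J$ that is not anchored. By Lemma~\ref{lem:anchor}, $J$ avoids $H$, so it equals $J_r(s)$ and lies in the interior of row $r$. The path of $I$ through an anchor meets the path of $J$, by Fact~\ref{fact:cross}. If the anchor comes before the meeting point, then the start of $I$ and the end of $J$ form an anchored match. So $I$ and $J$ have the same end. Otherwise, in the same way, they have the same start. The shared endpoint is not in $H$, so the record gives it as $a_r$ or $b_r$. This proves the claim.

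At any time, at most $2n$ records have a moving endpoint. Cutting these at the boundaries of all strips adds $O(n^2)$ records. Next, remove from each lifetime the times at which the match lies inside a row. Also remove the times at which it contains $J_r(s)$, for the row $r$ of one of its moving endpoints. By Lemma~\ref{lem:row}, each record splits into $O(1)$ records. By the claim, these describe exactly the minimal matches that are not inside a row. Add the records for the matches $J_r(s)$. Finally, keep only the times at which $e(s)\le s$ or $g(s)\ge s+\ell$, which again splits each record into $O(1)$ parts.
\end{proof}

\subsection{The sweep}\label{sec:sweep}

\begin{fact}[\cite{ST}]
A rooted forest with edge weights and $N$ nodes can be maintained under linking, cutting, and queries for the total weight of the path from a node to its root, in $O(\log N)$ amortised time per operation.
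\end{fact}

We sweep $s$ and keep the endpoints of the living records in a search tree, sorted by height. An end precedes a start of equal height, and a sentinel precedes everything. We also keep a forest on these items. The parent of a start is the end of the same record, with weight $1$. The parent of any other item is the next item in sorted order, with weight $0$. The path from the sentinel to its root follows the greedy sequence, so its weight is $f(s)$.

Two living starts never meet, and neither do two living ends. So the order changes only when a record is born, when a record dies, or when the comparison $e(s)\le g(s)$ between an end and a start changes. We call the last event a \emph{swap}. For each adjacent pair, we keep the next moment at which it is out of order in a priority queue. At each event moment, we first delete the dead records, then swap adjacent pairs until the order is correct, and then insert the new records. After that we query $f(s)$, and we stop with YES if $f(s)\ge m-1$. Each deletion, swap or insertion changes $O(1)$ parents and queue entries. Thus the sweep takes $O((n^2+\Sigma)\log n)$ time and $O(n^2)$ space, where $\Sigma$ is the number of swaps.

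\begin{lemma}\label{lem:swaps}
In one strip, each constant endpoint takes part in $O(1)$ swaps, and there are $O(n)$ swaps between two moving endpoints.
\end{lemma}

\begin{proof}
By continuity, the two endpoints have equal height when they swap. Two constants never swap. A constant height lies in at most two rows, so it can swap only with the functions $a_r(s+\ell)$ or $b_r(s)$ of these rows. Its comparison with such a function changes $O(1)$ times in the strip. At any moment the function is the endpoint of at most one record, so each change causes at most one swap. In the same way, two moving endpoints can swap only if they belong to equal or adjacent rows, and each such pair of functions causes $O(1)$ swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a strip that begins at $s_0$. If the sweep continues past $s_0$, then $f(s_0)\le m-2$. By Corollary~\ref{cor:size}, only $O(\min\{m,n\}\,n)$ records are alive at $s_0$. Every other record that is alive in the strip is born in it. Summing Lemma~\ref{lem:swaps} over the $O(n)$ strips and the $O(n^2)$ births gives $\Sigma=O(\min\{m,n\}\,n^2)$.
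\end{proof}

If we never stop the sweep, the same analysis shows that the largest cluster size $m^*$ is found in $O(m^*n^2\log n)$ time.

\section{One dimension}\label{sec:1d}

Let $T$ be real-valued. Call a row \emph{upward} or \emph{downward} according to the direction of its edge. Extend the edge linearly, and let $\hat a_r(x)<\hat b_r(x)$ be the two parameters at which the extension has value $T(x)\pm d$. A point $(x,y)$ of row $r$ is free exactly when $\hat a_r(x)\le y\le\hat b_r(x)$. Both functions are linear on each column.

Fix $s$. A start $g$ in the interior of row $r$ is \emph{exposed} if $g<\max_{[s,t]}\hat a_r$. An end $e$ in the interior of row $r$ is \emph{exposed} if $e>\min_{[s,t]}\hat b_r$.

\begin{lemma}\label{lem:exposed}
At any time, at most $4n$ minimal matches have an exposed endpoint.
\end{lemma}

\begin{proof}
Let $x^+$ and $x^-$ be positions of the maximum and the minimum of $T$ on $[s,t]$. In an upward row, $x^+$ maximises $\hat a_r$ and $x^-$ minimises $\hat b_r$. In a downward row their roles are exchanged. Call the points $(x,a_r(x))$ and $(x,b_r(x))$ with $x\in\{x^+,x^-\}$ \emph{special}. There are at most $4n$ of them. By Lemma~\ref{lem:disjoint}, it suffices to show that a match with an exposed endpoint has a path through a special point.

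Suppose that a path meets abscissa $x\in\{x^+,x^-\}$ in row $r$. We use two ways to reroute it.
\begin{itemize}[noitemsep]
\item \emph{Lowering.} Suppose that $x$ maximises $\hat a_r$ and the match starts at height at most $a_r(x)$. Before $x$, replace each height $y$ by $\min(y,a_r(x))$, and rejoin the path vertically at $x$. The new part is free, since $a_r(x)\ge\hat a_r$ throughout $[s,t]$.
\item \emph{Raising.} Suppose that $x$ minimises $\hat b_r$ and the match ends at height at least $b_r(x)$. Symmetrically, replace each height $y$ after $x$ by $\max(y,b_r(x))$.
\end{itemize}
Each gives a path of the same match through a special point.

By reversing and negating $T$, we may assume that the exposed endpoint is a start in an upward row $r_0$. Let the path meet $x^+$ in row $r\ge r_0$. If row $r$ is upward, then lowering applies, either because $r>r_0$ or because the start is exposed. If row $r$ is downward and the match ends at height at least $v_r$, then raising applies. In the remaining case, the match ends in the downward row $r$, below its top. Let the path meet $x^-$ in row $r'$, so that $r_0\le r'\le r$. If row $r'$ is downward, then $r'>r_0$ and lowering applies. If it is upward, then $r'<r$ and raising applies.
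\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
We show that $\Sigma=O(n^2)$. By Lemma~\ref{lem:swaps}, it suffices to count the constant endpoints that take part in a swap, separately in each strip. Records that are born or die in the strip contribute $O(n^2)$ over all strips. So consider the records that are alive throughout the strip. Only $O(n)$ of their constant endpoints are vertices.

Let $g$ be a constant start of such a record in the interior of row $r$, and suppose that it takes part in a swap. Its partner is $a_r(s+\ell)$, so $g<a_r(s+\ell)=\hat a_r(s+\ell)$ at some time in the strip. Since $\hat a_r(s+\ell)$ is linear on the strip, $g<\hat a_r(s+\ell)$ also holds at the first or the last time of the strip. At that time $g$ is exposed. The same argument applies to constant ends. By Lemma~\ref{lem:exposed}, there are $O(n)$ such endpoints per strip.
\end{proof}

\section{Lower bound}\label{sec:lb}

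We reduce from the following problem. A De Morgan formula has binary AND and OR gates, and literals at its leaves.

\begin{problem}[Formula Triple]
We are given a De Morgan formula $\Phi$ with $S$ leaves, whose variables are split into three groups. We are also given lists $X_1,\dots,X_N$, $Y_1,\dots,Y_N$ and $Z_1,\dots,Z_M$ of assignments to the three groups. Decide whether some triple $(X_i,Y_j,Z_k)$ satisfies $\Phi$.
\end{problem}

We construct a planar SC instance with $n=O(S^3N+S^2M)$ and $m=4SM+2$. Sections~\ref{sec:chain} and~\ref{sec:words} are combinatorial, and the remaining sections realise them by a trajectory.

\subsection{Formulas as monotone maps}\label{sec:chain}

Number the leaves from left to right. Let $\chi_h=1$ if leaf $h$ is false, and $\chi_h=0$ otherwise.

\begin{lemma}\label{lem:chain}
From $\Phi$ we can compute an integer $K\le S+2$, a state $\sigma_1\in[K]$, and maps $\varphi_h:[K]\times\{0,1\}\to[K]$ that are non-decreasing in the lexicographic order, with the following property. The sequence $\sigma_{h+1}=\varphi_h(\sigma_h,\chi_h)$ ends with $\sigma_{S+1}=1$ exactly when $\Phi$ is true.
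\end{lemma}

\begin{proof}
We give each subformula an open interval $(\mathit{lo},\mathit{hi})$ and an entry value inside it. The root receives $(0,1)$. The entry value of a leaf is its midpoint. At a gate, the right child inherits the interval of the gate. Let $\xi$ be its entry value. The left child receives $(\xi,\mathit{hi})$ at an AND gate and $(\mathit{lo},\xi)$ at an OR gate. The entry value of the gate is that of its left child. The states are $0$, $1$ and the entry values, which we finally replace by their ranks. The state $\sigma_1$ is the entry value of the root.

Let leaf $h$ have interval $(\mathit{lo},\mathit{hi})$ and entry value $\xi$. The map $\varphi_h$ fixes every state outside this interval. For a state $\sigma$ inside it, the value is $\mathit{lo}$ if $(\sigma,\chi)\le(\xi,0)$, and $\mathit{hi}$ otherwise. This map is non-decreasing. By induction, the leaves of any subformula fix all states outside its interval. They take its entry value to $\mathit{lo}$ if the subformula is true, and to $\mathit{hi}$ if it is false.
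\end{proof}

For $1\le i\le N$, let $x_h(i)=1$ if leaf $h$ is a literal of the first group that is false under $X_i$. In all other cases, including $i\notin[N]$, let $x_h(i)=0$. Define $y_h(j)$ and $z_h(k)$ in the same way. Then $\chi_h=x_h(i)+y_h(j)+z_h(k)$.

\subsection{Sites and words}\label{sec:words}

\paragraph{Sites.}
There are six \emph{zones}, $U^-,U^+,V^-,V^+,B$ and $R$. A \emph{site} in one of the first five zones has a tag $(h,r,\sigma)\in[S+1]\times\{1,2\}\times[K]$ and an offset $w\in\{0,\dots,N+1\}$. Its \emph{key} is the lexicographic rank of $(h,r,\sigma,w)$. We write, for example, $U^-(h,r,\sigma,w)$ for such a site. A \emph{piece} lists the sites with a given zone and tag, by increasing offset. An $R$-piece is a single site.

A $U$-\emph{unit} is a $U^-$-piece followed by the $U^+$-piece with the same tag. A $V$-unit is defined likewise, and a $B$-unit is one $B$-piece. A \emph{layer} for $(h,r)$ lists the units of one type for $\sigma=1,\dots,K$. \emph{Block} $k$ contains, for each $(h,r)\in[S]\times\{1,2\}$ in lexicographic order, a $U$-layer, a $V$-layer and a $B$-layer. It ends with a $U$-layer that has only the unit $(S+1,1,1)$, followed by an $R$-piece. We make two modifications.
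\begin{itemize}[noitemsep]
\item The first layer of the block omits the units with $\sigma<\sigma_1$.
\item If $z_h(k)=1$, then the $V^+$-pieces for $(h,2)$ omit offset $0$.
\end{itemize}
Our sequence of sites consists of blocks $1,\dots,M$, followed by one final site in $U^-$.

\paragraph{Letters.}
Each zone has two \emph{channels}, which are integer functions on its sites:
\[
U^-,V^-:\ (-\key,\ w),\qquad U^+,V^+:\ (\key,\ -w),\qquad B:\ (-\key,\ \key),\qquad R:\ (0,0).
\]
A \emph{letter} is a channel $c$ of one zone together with an integer threshold $\theta$. It \emph{forbids} the sites of that zone whose value in $c$ exceeds $\theta$, and it allows all other sites. We denote a letter by what it forbids. For example, $[U^+\!:w<i]$ is a letter, and $[U^+]$ forbids the whole zone. We name four families:
\[
\test_j=[U^-\!:w>j],\quad \stamp_i=[U^+\!:w<i],\quad \rel_i=[V^-\!:w\ge i],\quad \inj_j=[V^+\!:w<j].
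\]
An \emph{embedding} of a word assigns an allowed site to each letter, with positions non-decreasing along our sequence. Let $\rep(\mathcal W)$ be the supremum of all $p$ such that $p$ consecutive copies of $\mathcal W$ can be embedded. It is computed greedily by a \emph{token}. The token starts at the first site, and each letter moves it to the first allowed site at or after its position.

\paragraph{Tables.}
Let $\tau$ be a non-decreasing map on keys. The word $\Tab(U,V,\tau)$ has one \emph{entry} for each key $\theta$ in the domain of $\tau$, in decreasing order of $\theta$. The entry is
\[
\big([U^-]\,[U^+\!:\key\ge\theta]\big)^K\ \big([V^-\!:\key<\tau(\theta)]\,[V^+]\big)^K .
\]
We define $\Tab(V,B,\tau)$ and $\Tab(B,U,\tau)$ in the same way. When $B$ is the source, the first half is the single letter $[B:\key\ge\theta]$. When $B$ is the target, the second half is $[B:\key<\tau(\theta)]$.

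Suppose that the token is on a $U^+$-site with key $\theta$ when $\Tab(U,V,\tau)$ begins. Earlier entries do not move it. The first half of entry $\theta$ moves it to the first site after its layer. If a $V$-layer begins there, the second half moves it to the first $V^-$-site of that layer with key at least $\tau(\theta)$, or past the layer if there is none. Later entries do not move it, because $\tau$ is non-decreasing. A token outside the $U$- and $V$-zones is not moved at all. The other two tables behave in the same way. We use the maps
\begin{align*}
\tau_1(h,1,\sigma,w)&=(h,1,\sigma,\min\{w+1,N+1\}), &
\tau_1(h,2,\sigma,w)&=(h,2,\sigma,w+x_h(w+1)),\\
\tau_2(h,1,\sigma,w)&=(h,2,\sigma,w+y_h(w)), &
\tau_2(h,2,\sigma,w)&=(h+1,1,\varphi_h(\sigma,\min\{w,1\}),0).
\end{align*}
Here $h\le S$, except that the first rule also covers $h=S+1$. Both maps are non-decreasing.

\paragraph{Words.}
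For $i,j\in[N]$, the word $\mathcal W_{ij}$ is the concatenation of three parts:
\begin{align*}
\text{head: }&\ \test_j\ \stamp_i\ (\test_{-1}\,\stamp_{i-1})\cdots(\test_{-1}\,\stamp_1),\\
\text{body: }&\ [U^-]\ \inj_1\ [V^-]\ \Tab(V,B,\mathrm{id})\ \Tab(U,V,\tau_1)\ \Tab(B,U,\tau_2)\ \test_N\ [R],\\
\text{tail: }&\ (\rel_N\,\inj_N)\cdots(\rel_{i+1}\,\inj_N)\ \rel_i\ \inj_j .
\end{align*}
The body does not depend on $i$ or $j$, and it has $O(S^3N)$ letters.

\begin{lemma}\label{lem:rep}
We have $\rep(\mathcal W_{ij})=4SM+|\{k:(X_i,Y_j,Z_k)\text{ satisfies }\Phi\}|$. This remains true if the first letter is deleted when $j=N$, and if the last letter is deleted when $j=1$.
\end{lemma}

\begin{proof}
The head acts only on the $U$-zones, and the tail acts only on the $V$-zones. We first record their effects.

Let the token be on a $U^-$-site with offset $w$. If $w>j$, then $\test_j$ moves it to the $U^+$-piece of its unit, and $\stamp_i$ moves it to offset $i$. If $w\le j$, it is moved to that piece only by the next $\test_{-1}$, or by $[U^-]$ when $i=1$, and it ends at offset $i-1$. Later stamps have no effect. The letter $\test_N$ in the preceding body can only perform the move of $\test_j$ early, and the outcome is the same.

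Let the token be on a $V^-$-site. If its offset is $i$, then the tail moves it to offset $j$ in the $V^+$-piece of its unit. If its offset is $i-1$, then the tail leaves it in place, and $[V^-]$ in the next body moves it to the first site of that $V^+$-piece.

Now let the token be at $U^-(h,1,\sigma,0)$ in block $k$, with $h\le S$. Write $x=x_h(i)$, $y=y_h(j)$ and $z=z_h(k)$, and recall that at most one of these is $1$. The next four copies of $\mathcal W_{ij}$ move the token as follows.
\begin{enumerate}[noitemsep]
\item The head and $[U^-]$ move it to $U^+(h,1,\sigma,i-1)$. Then $\tau_1$ moves it to $V^-(h,1,\sigma,i)$, and the tail moves it to $V^+(h,1,\sigma,j)$.
\item It passes through $B$, and $\tau_2$ moves it to $U^-(h,2,\sigma,j+y)$.
\item The head and $[U^-]$ move it to $U^+(h,2,\sigma,i-1+y)$. Then $\tau_1$ moves it to $V^-(h,2,\sigma,i-1+x+y)$, and the tail is applied.
\item After $[V^-]$, it is at $V^+(h,2,\sigma,w)$, where $w=j$ if $x+y=1$ and $w=z$ otherwise. Thus $\min\{w,1\}=\chi_h$. It passes through $B$, and $\tau_2$ sends it to $U^-(h+1,1,\varphi_h(\sigma,\chi_h),0)$.
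\end{enumerate}
For $h=S$, the last site exists only if $\sigma_{S+1}=1$. If it does not exist, the token passes the last layer and lands in $R$. The letter $[R]$ of the same copy then moves it to the first site after the block. If the site exists, one further copy moves the token to $U^+$, then to $R$, and then out of the block. By Lemma~\ref{lem:chain}, block $k$ therefore takes $4S+1$ copies if the triple satisfies $\Phi$, and $4S$ copies otherwise. No copy can be embedded from the final site, because of $[U^-]$.

If $j=N$, the first letter never moves the token, since the preceding body contains $\test_N$. If $j=1$, the last letter is repeated in the next body, before any other letter acts on a $V$-zone. So deleting these letters does not change the count.
\end{proof}

\subsection{Construction}\label{sec:construction}

Let $G=O(S^2N)$ exceed the absolute values of all channel values and thresholds. Let $\Lambda$ be a sufficiently large constant integer multiple of $G$. Let $O$ be the origin.

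\paragraph{The curve $Q$.}
Number the zones from $1$ to $6$. To the two channels $c$ of zone $\zeta$, assign distinct rational unit vectors $u_c$ whose directions are within $1^\circ$ of $12\zeta$ degrees. Let $o_\zeta$ be $\Lambda$ times one of these vectors. For each channel $c$ of zone $\zeta$, define
\[
\psi_c(q)=\langle q-o_\zeta,u_c\rangle .
\]
Place each site at the unique point where the two functions $\psi_c$ of its zone equal its two channel values. This point is within $O(G)$ of $o_\zeta$. The sites of a piece lie equally spaced on a segment, along which each of these two functions changes by $\pm1$ per site. For a site $q$ in another zone,
\[
\psi_c(q)\le\Lambda(\cos10^\circ-\cos2^\circ)+O(G)<-G .
\]
Hence the letter $(c,\theta)$ allows a site $q$ exactly when $\psi_c(q)\le\theta$.

Let $D=(4\Lambda,4\Lambda)$. Every $\psi_c$ is larger at $D$ than at any site. The curve $Q$ traverses the pieces in order, and it visits $D$ before each piece. It has $O(S^2M)$ edges. It lies in the open first quadrant, within $6\Lambda$ of $O$. Choose an integer $d$, polynomial in $S$, $N$ and $M$, that is at least $150\Lambda^2$ and at least the length of $Q$.

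\paragraph{Slots.}
For a channel $c$ of zone $\zeta$ and a real $\theta\in[-G,G]$, put $\eta=\langle o_\zeta,u_c\rangle+\theta+\frac18$. Then $0<\eta<2\Lambda$. Define the \emph{tip} $P(c,\theta)=-(d-\eta)u_c$.

\begin{lemma}\label{lem:tip}
If a point $q$ is within distance $d$ of $P(c,\theta)$, then $\psi_c(q)\le\theta+\frac18$. If $q$ is a site and $\psi_c(q)\le\theta$, then $q$ is within distance $d$ of $P(c,\theta)$.
\end{lemma}

\begin{proof}
The component of $q-P(c,\theta)$ along $u_c$ is $d+\psi_c(q)-\theta-\frac18$, which gives the first claim. For a site this component is positive, and the orthogonal component is at most $6\Lambda$. The second claim follows from $(d-\frac18)^2+36\Lambda^2\le d^2$.
\end{proof}

The \emph{slot} of a letter $(c,\theta)$ is the curve with vertices $O,\ P(c,\theta),\ O,\ -\eta u_c,\ O$. It has length exactly $2d$. Its vertices other than the tip are within $d$ of all of $Q$.

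Let $E=(v,0)$ and $E'=(0,\frac5{12}v)$, where $v=d+\Lambda/8$. The \emph{marker} is the curve with vertices $O,E',E,E',O$, and it has rational length. Every site has first coordinate at least $\Lambda/4$, so its squared distance to $E$ is at most $(d-\Lambda/8)^2+36\Lambda^2\le d^2$. Thus the whole marker is within $d$ of every site.

\paragraph{The trajectory.}
The trajectory $T$ consists of the following parts, in order.
\begin{enumerate}[noitemsep]
\item For $i=N,\dots,1$, the \emph{head group} $i$, with slots $\test_{-1},\stamp_i,\stamp_i$.
\item The slots of the body, followed by the marker.
\item For $i=N,\dots,1$, the \emph{tail group} $i$, with slots $\rel_i,\rel_i,\inj_N$. In tail group $1$, the last slot is replaced by the single edge from $O$ to $-9d\,u^*$, where $u^*$ is the vector of the channel of $\inj$.
\item Edges to $(-9d,9d)$, to $(9d,9d)$ and to $D$, followed by $Q$.
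\end{enumerate}
The edge from $(9d,9d)$ to $D$, together with $Q$, is the \emph{final part} of $T$.

We also write $\test_x$ and $\inj_x$ for real $x$, meaning the thresholds $x$ and $-x$ in the corresponding channels. Let $s_{i,x}$ be the parameter at which $T$ passes the tip of $\test_x$ while returning from the tip of $\test_{-1}$ in head group $i$. Let $t_{i,x}$ be the parameter at which $T$ passes the tip of $\inj_x$ on the first edge of the last slot of tail group $i$. Both increase with $x$ at unit speed. Consecutive groups start $6d$ apart. Hence
\[
\ell=t_{i,x}-s_{i,x}
\]
does not depend on $i$ or $x$. Set $m=4SM+2$. All coordinates, as well as $\ell$ and $d$, are polynomially bounded rationals with a constant common denominator. So they can be scaled to integers.

\subsection{YES instances}

\begin{lemma}\label{lem:yes}
If some triple $(X_i,Y_j,Z_k)$ satisfies $\Phi$, then $(T,m,\ell,d)$ is a YES instance.
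\end{lemma}

\begin{proof}
Take the reference $[s_{i,j},t_{i,j}]$. It starts at the tip of $\test_j$ and ends at the tip of $\inj_j$. In between, it traverses the marker and the slots of the other letters of $\mathcal W_{ij}$, with stamps and releases doubled. By Lemma~\ref{lem:rep}, $m-1$ copies of $\mathcal W_{ij}$ can be embedded. For each copy, take the subtrajectory of $Q$ from its first site to its last site. These subtrajectories overlap neither each other nor the reference.

To match one of them, wait at the site of a letter while the reference traverses the slots of that letter. Wait at the current site during the marker. Move to the next site while the reference is at $O$. By Lemma~\ref{lem:tip} and the convexity of discs, the distance never exceeds $d$.
\end{proof}

\subsection{NO instances}

We round each point $q$ of the final part to a site $\omega(q)$. A point with real offset $w$ on a $U^-$- or $V^-$-piece is rounded to offset $\lfloor w+\frac14\rfloor$. On the other pieces it is rounded to $\lceil w-\frac14\rceil$. A point on an edge between $D$ and a piece is rounded to the adjacent site of that piece, with either choice at $D$ itself. A point on the edge from $(9d,9d)$ is rounded to the first site. The map $\omega$ preserves the order along $T$.

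\begin{lemma}\label{lem:round}
Let $q$ be on the final part. If $q$ is within $d$ of the tip of a letter, then the letter allows $\omega(q)$. If $q$ is within $d$ of the tip of $\test_{j+1/2}$, then $\test_j$ allows $\omega(q)$. If $q$ is within $d$ of the tip of $\inj_{j-1/2}$, then $\inj_j$ allows $\omega(q)$.
\end{lemma}

\begin{proof}
We may assume that $\omega(q)$ is in the zone of the channel $c$ in question. By Lemma~\ref{lem:tip}, $\psi_c(q)$ exceeds the threshold of the tip by at most $\frac18$. If $q$ is not on a piece, then rounding does not increase $\psi_c$. On a piece, rounding increases $\psi_c$ by at most $\frac34$, and by at most $\frac14$ in the channels of $\test$ and $\inj$. In every case, the integer $\psi_c(\omega(q))$ exceeds the threshold of the letter by at most $\frac78$. So it does not exceed that threshold.
\end{proof}

\begin{lemma}\label{lem:no}
If no triple satisfies $\Phi$, then $(T,m,\ell,d)$ is a NO instance.
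\end{lemma}

\begin{proof}
Consider any reference $[s,t]$ of length $\ell$. The part of $T$ after $t_{1,1}$ has length at most $63d$. The body has more than $40$ slots, so $s\le s_{1,1}+63d$ lies before the marker. Also $t\ge\ell=t_{N,1}-s_{N,1}$, which is at least $2d$ beyond the marker. So the reference contains the marker in its interior, and it contains the tip of $\rel_N$.

Every match contains a point within $d$ of $E$. Points whose first coordinate is at most $0$ are too far from $E$, and so is the edge from $(-9d,9d)$ to $(9d,9d)$. Thus this point is on the final part or on one of the edges between $E'$ and $E$. A match that meets these two edges without overlapping the reference is a single point $q$. But then $\langle q,u_c\rangle\ge\frac5{12}d\sin11^\circ>3\Lambda$ for every $c$, so $q$ is farther than $d$ from every tip. Hence, in every match that does not overlap the reference, $E$ is matched to a point of the final part.

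Suppose that the reference reaches the point $-d\,u^*$ on the last edge of tail group $1$. It does so after $E$, so this point must also be matched to a point $q$ of the final part. This is impossible, since $\langle q,u^*\rangle>0$. Otherwise, the reference stays within $2d$ of $O$. No match then contains $(9d,9d)$, so all matches under consideration lie in the final part.

Let $p_i$ be the parameter at which head group $i$ starts, and let $p_i'$ be that of tail group $i$. In the present case $s\le p_1+2d$, so $s\in[p_i-2d,\,p_i+4d]$ for some $i$. We have $\ell\ge p_i'-p_i+3d$, and therefore $t\ge p_i'+d$. So the reference contains the tip of the second $\stamp_i$ of head group $i$, the tip of the first $\rel_i$ of tail group $i$, and everything in between. Write $s=s_{i,0}+x$, so that $t=t_{i,0}+x$. Let $j$ be an integer in $[N]$ nearest to $x$. If $j<N$, the reference contains $s_{i,j+1/2}$. If $j>1$, it contains $t_{i,j-1/2}$.

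Let $\mathcal W$ be $\mathcal W_{ij}$ with the deletions permitted by Lemma~\ref{lem:rep}. By Lemma~\ref{lem:round}, rounding the points that are matched to these tips turns each match into an embedding of $\mathcal W$. Since $\rep(\mathcal W)$ is finite, there is no point match. So non-overlapping matches are linearly ordered, and together they give an embedding of consecutive copies of $\mathcal W$. By Lemma~\ref{lem:rep}, there are at most $4SM=m-2$ of them.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take an instance of Formula Triple with three lists of size $N$. Split the third list into $O(N^{1-\gamma})$ parts of size at most $M=\lceil N^\gamma\rceil$. For each part, construct the SC instance of Section~\ref{sec:construction}, and subdivide an edge if necessary so that $m\le n^\gamma$. The instance has $n=NS^{O(1)}$, and it takes $NS^{O(1)}$ arithmetic operations to build. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the assumed algorithm solves Formula Triple in total time
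\[
N^{1-\gamma}\cdot N^{2+\gamma-\varepsilon}S^{O(1)}=N^{3-\varepsilon}S^{O(1)} .
\]
To decide satisfiability, split the $\nu$ variables into three groups and list all assignments to each, so that $N=O(2^{\nu/3})$. To solve 3OV, use the formula $\bigwedge_{h\le W}(\neg X[h]\vee\neg Y[h]\vee\neg Z[h])$, which has $3W$ leaves.
\end{proof}

\end{document}
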